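\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\ns}{\mathbb N}
\newcommand{\zs}{\mathbb Z}
\newcommand{\qs}{\mathbb Q}
\newcommand{\cs}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\newcommand{\hR}{\widehat R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}
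\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[The size of the higher diagonal coinvariant spaces]
{The size of the higher diagonal coinvariant spaces\\ in three or more sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher diagonal coinvariant space $\DR^m_{d,n}$ is a representation of the symmetric group $\Sn_n$, built from the $(m-1)$st power of the ideal of alternating polynomials in $d$ sets of $n$ variables. Its dimension is $n!$ for $d=1$ and $(mn+1)^{n-1}$ for $d=2$. For $d=3$, Bergeron and Pr\'eville-Ratelle conjectured that it has a basis indexed by labelled $m$-Tamari intervals, of which there are $(m+1)^n(mn+1)^{n-2}$.

We determine the order of growth of these spaces for all $d\ge 3$. The limit of $(\dim \DR^m_{d,n}/n!)^{1/n}$ exists and is of order
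$$m^d,$$
whereas the three formulas above give the order $m^{d-1}$. More precisely, we estimate the multiplicity of every irreducible representation, uniformly in $m$ and $n$. For $d=3$ and large $m$, the number of Tamari intervals is thus too small by a factor of order $m$ for each of the $n$ points, and the same is true of the number of all pairs of ballot paths.

For the upper bound, we show that the diagonal coinvariants are spanned by the $n$th tensor power of a space of $O(n)$ theta functions. For the lower bound, we count products of Pl\"ucker coordinates on a family of Gorenstein ideals.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $R$ be the ring of complex polynomials in the coordinates of $n$ points $\bx_1,\ldots,\bx_n$ of $\cs^d$, that is, in $d$ sets of $n$ variables. The group $\Sn_n$ acts on $R$ by permuting the points. An \emph{alternant} is a polynomial on which it acts by the sign character $\eps$. Let $\cA$ be the ideal generated by the alternants, and $\cJ$ the ideal generated by the invariants that vanish at the origin. The following spaces go back to Garsia and Haiman~\cite{GH}.

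\begin{Definition}
For $m\ge1$, the \emph{higher diagonal coinvariant space} is the $\Sn_n$-module
$$
\DR^m_{d,n}=\eps^{m-1}\otimes \cA^{m-1}/\cJ\cA^{m-1}.
$$
\end{Definition}

When $d=1$, this is the regular representation. When $d=2$, Haiman's work~\cite{Haiman02,HHLRU} shows that its dimension is $(mn+1)^{n-1}$. This number counts labelled \emph{$m$-ballot paths} of size $n$. These paths go from $(0,0)$ to $(mn,n)$ by north and east steps and stay weakly above the segment joining these points. A labelling numbers the north steps from $1$ to $n$, increasingly in each column.

When $d=3$, Bergeron and Pr\'eville-Ratelle~\cite{BPR} conjectured that paths should be replaced by pairs of paths forming an interval of the $m$-Tamari lattice, the upper one being labelled. Bousquet-M\'elou, Chapuy and Pr\'eville-Ratelle~\cite{BCP} computed the character of $\Sn_n$ acting on these pairs, and proved in particular that their number is
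\begin{equation}\label{tamari}
(m+1)^n(mn+1)^{n-2}.
\end{equation}
The case $m=1$ of this formula had been observed by Haiman~\cite{Haiman94} as the dimension of $\DR^1_{3,n}$ for small~$n$.

Divide these three numbers by $n!$, take $n$th roots and let $n$ grow. The limits are $1$, $em$ and $em(m+1)$. This suggests the order $m^{d-1}$ in general, with one path for each set of variables after the first. Our main result is that the order is $m^d$ as soon as $d\ge3$.

For a partition $\la$ of $n$, let $f^\la$ be the dimension of the irreducible representation $V_\la$ of $\Sn_n$, and let $\mu_\la(m)$ be its multiplicity in $\DR^m_{d,n}$.

\begin{Theorem}\label{thm:main}
For each $d\ge3$ there is a constant $C=C(d)$ such that, for all $m,n\ge1$ and all partitions $\la$ of $n$,
\begin{equation}\label{main}
C^{-n}\,m^{dn-Cn^{2/3}}\ \le\ \frac{\mu_\la(m)}{f^\la}\ \le\ C^n\,m^{dn}.
\end{equation}
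The same bounds hold for $\dim\DR^m_{d,n}/n!$. In particular,
$$
\dim \DR^m_{d,n}=(m^d\,n)^n\,e^{O(n)}
$$
uniformly for $1\le m\le \exp(n^{1/3})$.
\end{Theorem}

\begin{Corollary}\label{cor:growth}
Let $d\ge3$. For every $m\ge1$, the limit
$$
\gamma_d(m)=\lim_{n\to\infty}\left(\frac{\dim\DR^m_{d,n}}{n!}\right)^{1/n}
$$
exists, and $m^d/C\le\gamma_d(m)\le Cm^d$.

Let $B_{d-1}(m,n)$ be the number of all $(d-1)$-tuples of $m$-ballot paths of size $n$ whose last path is labelled. There is a constant $c=c(d)>0$ such that
$$
\liminf_{n\to\infty}\left(\frac{\dim\DR^m_{d,n}}{B_{d-1}(m,n)}\right)^{1/n}\ge c\,m .
$$
\end{Corollary}

Hence, for each large $m$, the number~\eqref{tamari} is exponentially smaller than $\dim\DR^m_{3,n}$, and no other order on ballot paths can repair the conjecture. We do not obtain the exact value of $\gamma_d(m)$, and our constants are too crude to decide the conjecture for small $m$.

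The two inequalities~\eqref{main} are stated in explicit form in Section~\ref{sec:refined}, and their proofs are independent. For the upper bound (Section~\ref{sec:upper}), we look for a space $U$ of power series in $d$ variables such that $U^{\otimes n}$ spans $R/\cJ$ and the products of $m$ elements of $U$ span only $O(m^dn)$ dimensions. We find it by identifying a neighbourhood of the origin with a neighbourhood of a point on a very general abelian variety. For the lower bound (Section~\ref{sec:lower}), we evaluate alternants on Gorenstein ideals. To lowest order they become minors of Hankel matrices, and we count the leading monomials of products of these minors. Corollary~\ref{cor:growth} is proved in Section~\ref{sec:growth}, and Section~\ref{sec:final} lists some questions.

\medskip
We close this introduction with a discussion of earlier work. The link between powers of $\cA$ and the Hilbert scheme of points is due to Haiman~\cite{Haiman98} for $d=2$, and was extended to all $d$ by Ekedahl and Skjelnes~\cite{ES}. Through it, the degree of growth of $\dim\DR^m_{d,n}$ in $m$, for fixed $n$, is the dimension of the set of smoothable schemes of length $n$ supported at the origin.

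Large families of such schemes in $\cs^3$ were found by Douvropoulos, Jelisiejew, N{\o}dland and Teitler~\cite{DJNT}. The work closest to ours is that of Ercan~\cite{Ercan1}, who disproves Haiman's normality and polygraph conjectures for $d\ge 3$. He uses families of the largest possible dimension $dn-d-1$, for certain lengths starting at $(d,n)=(3,96)$, $(4,20)$ and $(5,10)$. Since~\eqref{tamari} has degree $2n-2$ in $m$, these families already contradict the conjecture of~\cite{BPR} for $n=96$ and $m$ large. Placing copies of them side by side gives a lower bound on $\gamma_d(m)$, but with an exponent smaller than $d$. To reach the order $m^d$ we need families of unbounded length, together with a uniform estimate of their Hilbert functions. We use the compressed Gorenstein algebras of Iarrobino~\cite{Iarrobino}, whose number of parameters is classical.

In the other direction, the characters of the components of low degree of $\DR^1_{d,n}$ are known~\cite{Ercan2}. We know of no earlier published bound of the form $C^nn!$ on the total dimension when $d\ge3$.

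\section{Explicit bounds}\label{sec:refined}

\subsection{Definitions and notation}
The integer $d\ge3$ is fixed throughout. We write $P=\cs[x_1,\ldots,x_d]$, so that $R=P^{\otimes n}$, and we denote by $\widehat P$ and $\hR$ the corresponding rings of formal power series. If $U$ and $U'$ are subspaces of an algebra, then $UU'$ is the span of the products of their elements. The power $U^k$ is defined accordingly, with $U^0=\cs$.

Let $\Lambda=R^{\Sn_n}$. Its maximal ideals $\fm_\xi$ are indexed by \emph{cycles} $\xi$, that is, by multisets of $n$ points of $\cs^d$. We write $\fm$ for the ideal of the cycle concentrated at the origin, so that $\cJ=\fm R$. A finitely generated graded $\Lambda$-module $M$ is generated by $\dim M/\fm M$ elements. Hence
\begin{equation}\label{nakayama}
\dim M/\fm M\ \ge\ \dim M/\fm_\xi M\qquad\text{for every cycle }\xi .
\end{equation}

The space $A$ of alternants is identified with $\bigwedge^nP$ by $f_1\wedge\cdots\wedge f_n\mapsto\det(f_j(\bx_i))$. An ideal $I\subset P$ of codimension $n$ defines a linear form
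$$
\pi_I: A=\textstyle\bigwedge^nP\longrightarrow\bigwedge^n(P/I)\cong\cs ,
$$
up to a non-zero scalar. Its values are the \emph{Pl\"ucker coordinates} of $I$. The \emph{cycle} of $I$ is the multiset of its zeros, counted with multiplicity. We say that $I$ is \emph{smoothable} if, in the Hilbert scheme, it lies in the closure of the set of ideals of $n$ distinct points.

\subsection{Two refined theorems}

\begin{Theorem}\label{thm:upper}
Let $n\ge1$ and $N=d^{3d}(n+1)$. There is a subspace $U\subset\widehat P$ such that
\begin{enumerate}
\item the map $U^{\otimes n}\to \hR/\cJ\hR=R/\cJ$ is surjective;
\item $\dim U^m\le N\,(d(d+1)m)^d$ for all $m\ge1$.
\end{enumerate}
Moreover, for all $m\ge 1$ and $\la\vdash n$,
\begin{equation}\label{upper}
\mu_\la(m)\le \frac{f^\la}{n!}\,\bigl(\dim U^m+n\bigr)^n .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:lower}
For $t\ge0$, let
$$
\ell=2\binom{t+3}3,\qquad D=d\ell-2(t+1)(t+2)-(d-3).
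$$
Then for all $n\ge\ell$, $m\ge1$ and $\la\vdash n$,
$$
\mu_\la(m)\ \ge\ f^\la\left(\frac m{16(d-2)}\right)^{D}8^{-384(d-2)(t+1)^3}.
$$
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:upper} and~\ref{thm:lower}]
The upper bound follows from~\eqref{upper}, since $\dim U^m=O(m^dn)$ and $n!\ge(n/e)^n$.

For the lower bound, the case $n=1$ is clear if $C\ge d$. For $n\ge2$, take the largest $t$ such that $\ell\le n$. Then $(t+1)^3\le3n$ and $n-\ell<(t+2)(t+3)$, so that $0\le dn-D=O(n^{2/3})$. Theorem~\ref{thm:lower} now gives the result. The bounds on the dimension follow from $\sum_\la (f^\la)^2=n!$.
\end{proof}

\section{A small spanning space}\label{sec:upper}

\subsection{Principle of the proof}
The ideal $\cJ\hR$ contains the sums
$$
p_f=f(\bx_1)+\cdots+f(\bx_n),\qquad f\in\widehat P,\quad f(0)=0 .
$$
Suppose that $dn$ of them have the origin as an isolated common zero. The quotient by these $dn$ series is then spanned by the coefficients of a determinant of divided differences, the \emph{Bezoutian}. Each point $\bx_i$ occurs in only $d$ columns of this determinant. So the Bezoutian has low complexity in each point, provided the series $f$ do.

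Polynomials are a poor choice for the $f$'s. The vertices of a regular $n$-gon, centred at the origin on a complex line, annihilate $p_f$ for every $f$ of degree less than $n$, and there are about $n^d/d!$ such monomials. We work instead on a variety that has no subvarieties of small degree, where $O(n)$ functions suffice.

\subsection{Separating points with few sections}
Let $(X,L)$ be a very general complex abelian variety of dimension $d$, with a polarization of type $(1,\ldots,1,N)$. The tangent bundle of $X$ is trivial, and for $j\ge1$,
\begin{equation}\label{RR}
\dim H^0(X,L^{\otimes j})=Nj^d,\qquad H^i(X,L^{\otimes j})=0\quad(i>0).
\end{equation}
We write $\omega=c_1(L)$, and use three known results.

\smallskip\noindent
(a) \emph{Hodge classes} (Mattuck; see~\cite[Thm.~17.4.1]{BL}). Every rational cohomology class of type $(p,p)$ on $X$ is a multiple of $\omega^p$.

\smallskip\noindent
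(b) \emph{Demailly's self-intersection inequality}~\cite[Thm.~1.7]{Demailly92}, in the case of a trivial tangent bundle. Let $\Theta$ be an effective $\qs$-divisor of class $\omega$. Set
$$
E_c=\{x:\mult_x\Theta\ge c\},\qquad b_p=\inf\{c>0:\codim E_c\ge p\},
$$
so that $0=b_1\le b_2\le\cdots$. If $b_p<c<b_{p+1}$ and $Z$ is a component of $E_c$ of codimension $p$, then
$$
(c-b_1)\cdots(c-b_p)\int_Z\omega^{d-p}\le\int_X\omega^d .
$$

\smallskip\noindent
(c) \emph{Multiplier ideals}~\cite[9.3.2, 9.5.13, 9.4.8]{Lazarsfeld}. The multiplier ideal $\mathcal I$ of an effective $\qs$-divisor $\Theta'$ is non-trivial at the points where $\Theta'$ has multiplicity at least $d$. It is trivial at the points where this multiplicity is less than $1$. If $L-\Theta'$ is ample, then $H^1(X,L\otimes\mathcal I)=0$.

\smallskip
The next proof follows the method of~\cite{Demailly93}.

\begin{Lemma}\label{lem:separate}
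For every non-empty set $\Sigma\subset X$ of at most $n+1$ points, the evaluation map $H^0(X,L)\to\bigoplus_{x\in\Sigma}L|_x$ is surjective.
\end{Lemma}

\begin{proof}
In a suitable basis of $H^1(X,\zs)$,
$$
\omega=e_1\wedge e'_1+\cdots+e_{d-1}\wedge e'_{d-1}+N\,e_d\wedge e'_d .
$$
For $1\le p\le d-1$, the class $\omega^p/p!$ is integral and has a coefficient equal to $\pm1$. By~(a), the class of a subvariety $Z$ of codimension $p$ is a positive integer multiple of it. Hence
\begin{equation}\label{degree}
\int_Z\omega^{d-p}\ge\frac1{p!}\int_X\omega^d .
\end{equation}

Vanishing to order $jd^3$ at the points of $\Sigma$ imposes at most $(n+1)\binom{jd^3+d-1}d$ conditions on a section of $L^{\otimes j}$. For large $j$ this is less than $Nj^d$. So there is an effective $\qs$-divisor $\Theta$ of class $\omega$ with multiplicity at least $d^3$ at each point of $\Sigma$.

Apply (b) to $\Theta$. If $1\le p\le d-1$ and $b_p<c<b_{p+1}$, then $E_c$ has a component of codimension $p$, and~\eqref{degree} gives $(c-b_p)^p\le p!$. Thus $b_{p+1}-b_p\le p$, and $b_d\le\binom d2<d^2$. Consequently $E_{d^2}$ is finite.

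Let $\mathcal I$ be the multiplier ideal of $\Theta/d^2$. By (c), it defines a finite subscheme that contains $\Sigma$, and $H^1(X,L\otimes\mathcal I)=0$. Every section of $L$ on this subscheme therefore extends to $X$, which proves the lemma.
\end{proof}

\subsection{Divided differences}
By Lemma~\ref{lem:separate}, the ample bundle $L$ has no base point. Choose sections $s_0,\ldots,s_d$ without a common zero. They define a finite surjective morphism $X\to\mathbb P^d$. Let $o$ be a point where this morphism is \'etale and $s_0(o)\ne0$. After subtracting multiples of $s_0$, we may assume that $s_1,\ldots,s_d$ vanish at $o$.

The functions $x_\alpha=s_\alpha/s_0$, for $1\le\alpha\le d$, are local coordinates at $o$. They identify the completion of the local ring $\cO=\cO_{X,o}$ with $\widehat P$. Set
$$
U_j=s_0^{-j}H^0(X,L^{\otimes j})\subset\cO\subset\widehat P,\qquad U=U_{d(d+1)} .
$$
Then $1\in U_1$ and $U_iU_j\subset U_{i+j}$. By~\eqref{RR}, assertion (2) of Theorem~\ref{thm:upper} holds.

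We write elements of $\cO\otimes\cO$ as functions of two points $\bx$ and $\bx'$.

\begin{Lemma}\label{lem:divided}
There exists $h\in U_{d+1}\otimes\cO$, with $h(\bx,\bx)=1$, such that for each $f\in U_1$ one can find $g_1,\ldots,g_d\in U_{d+1}\otimes\cO$ satisfying
$$
h(\bx,\bx')\bigl(f(\bx)-f(\bx')\bigr)=\sum_{\alpha=1}^d g_\alpha(\bx,\bx')\,(x_\alpha-x'_\alpha).
$$
\end{Lemma}

\begin{proof}
On $X\times\Spec\cO$, consider the $d$ sections $s_\alpha-x'_\alpha s_0$ of $L$. Their zero scheme is $Y=X\times_{\mathbb P^d}\Spec\cO$, on which $s_0$ does not vanish. It is finite over $\cO$ and has codimension $d$, so the Koszul complex of these sections resolves $\cO_Y$.

Tensor this complex with $L^{\otimes j}$, where $j\ge d+1$. By~\eqref{RR}, none of its terms has higher cohomology, so it remains exact on global sections. We obtain an exact sequence
\begin{equation}\label{koszul}
(U_{j-1}\otimes\cO)^{\oplus d}\longrightarrow U_j\otimes\cO\longrightarrow H^0(Y,\cO_Y)\longrightarrow0,
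\end{equation}
whose first map is $(g_\alpha)\mapsto\sum g_\alpha\,(x_\alpha-x'_\alpha)$.

The diagonal $\bx=\bx'$ is a section of $Y\to\Spec\cO$, along which this morphism is \'etale. It is therefore an open and closed subscheme of $Y$. By~\eqref{koszul} with $j=d+1$, there is an element $h\in U_{d+1}\otimes\cO$ equal to $1$ on the diagonal and to $0$ on the rest of $Y$. Then $h\cdot(f(\bx)-f(\bx'))$ lies in $U_{d+2}\otimes\cO$ and vanishes on $Y$. We conclude by~\eqref{koszul} with $j=d+2$.
\end{proof}

\subsection{The Bezoutian}
The following lemma is due to Scheja and Storch~\cite{SS}. We recall its short proof.

\begin{Lemma}\label{lem:bezout}
Let $B=\cs[[y_1,\ldots,y_s]]/(F_1,\ldots,F_s)$ be non-zero and finite-dimensional. Suppose that
$$
F_j(y)-F_j(y')=\sum_kG_{jk}(y,y')\,(y_k-y'_k)
$$
in $\cs[[y,y']]$, and let $\Delta$ be the image of $\det(G_{jk})$ in $B\otimes B$. Then $(y_k-y'_k)\Delta=0$ for all $k$, and the map $B^*\to B$ given by $\psi\mapsto(1\otimes\psi)(\Delta)$ is bijective.
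\end{Lemma}

\begin{proof}
The first assertion is Cramer's rule. It implies $(b\otimes1)\Delta=(1\otimes b)\Delta$ for $b\in B$, so the map is $B$-linear. Every non-zero submodule of $B^*$ contains the evaluation at $0$. The image of this linear form is $\det G(y,0)$. Since $F_j=\sum_kG_{jk}(y,0)y_k$, this determinant generates the socle of $B$~\cite[Cor.~2.3.10]{BH}, and is not zero. The map is thus injective, hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(1)]
Let $W=\{f\in U_1:f(o)=0\}$. Take points $\bx_1,\ldots,\bx_n$ of $X$ where $s_0\neq0$, and suppose that $\bx_i\ne o$ for some $i$. By Lemma~\ref{lem:separate}, some $f\in W$ equals $1$ at $\bx_i$ and vanishes at those $\bx_j$ that differ from $\bx_i$. The value of $p_f$ is then a positive integer. So $(o,\ldots,o)$ is an isolated common zero of the $p_f$, for $f\in W$.

Since $X^n$ has dimension $dn$, it follows that
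$$
B=\hR/(p_{f_1},\ldots,p_{f_{dn}})
$$
is finite-dimensional for general $f_1,\ldots,f_{dn}\in W$. The ring $R/\cJ$ is a quotient of $B$.

Let $g_{j,\alpha}$ be the functions that Lemma~\ref{lem:divided} associates with $f_j$. As $h$ is invertible at $(o,o)$, we may apply Lemma~\ref{lem:bezout} to the matrix
$$
G_{j,(i,\alpha)}=\frac{g_{j,\alpha}(\bx_i,\bx'_i)}{h(\bx_i,\bx'_i)} .
$$
The product $\prod_ih(\bx_i,\bx'_i)^d$ equals $1$ on the diagonal, so multiplying by it does not change $\Delta$. Hence $\Delta$ is the image of $\det\bigl(g_{j,\alpha}(\bx_i,\bx'_i)\bigr)$.

In each term of this determinant, exactly $d$ factors involve $\bx_i$, and each of them lies in $U_{d+1}\otimes\cO$. So the determinant belongs to $U^{\otimes n}\otimes\cO^{\otimes n}$. By Lemma~\ref{lem:bezout}, the space $U^{\otimes n}$ spans $B$, and therefore $R/\cJ$.
\end{proof}

\subsection{From the spanning space to multiplicities}
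It remains to prove~\eqref{upper}. Let $V=U^{\otimes n}\subset\hR$. Let $V^\eps$ and $\widehat A$ be the alternating parts of $V$ and $\hR$. Projecting the identity $\hR=V+\fm\hR$ on alternants gives $\widehat A=V^\eps+\fm\widehat A$, whence
$$
\cA\hR=V^\eps\hR+\cJ\cA\hR .
$$
Take the $(m-1)$st power, and use $\hR=V+\cJ\hR$ once more:
$$
\cA^{m-1}\hR=(V^\eps)^{m-1}V+\cJ\cA^{m-1}\hR .
$$
The module $\cA^{m-1}/\cJ\cA^{m-1}$ has finite length and is supported at the origin, so completion does not change it. It is thus a quotient of the subrepresentation $(V^\eps)^{m-1}V$ of $(U^m)^{\otimes n}$.

By Schur--Weyl duality and the hook-content formula, the multiplicity of $V_\la$ in $(\cs^M)^{\otimes n}$ is
$$
\frac{f^\la}{n!}\prod_{(i,j)\in\la}(M+j-i)\le\frac{f^\la}{n!}(M+n)^n .
$$
Twisting by $\eps$ conjugates $\la$ and preserves $f^\la$. This proves~\eqref{upper}, and Theorem~\ref{thm:upper}. \qed

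\section{A large family of Gorenstein ideals}\label{sec:lower}

We prove Theorem~\ref{thm:lower} in three steps. We first bound $\mu_\la(m)$ from below by the Hilbert function of any family of smoothable ideals with a fixed cycle. We then choose a family, and expand its Pl\"ucker coordinates around one of its members. The last step is a count of monomials.

\subsection{From families to multiplicities}

\begin{Proposition}\label{prop:family}
Let $T$ be an irreducible affine variety, $\xi$ a cycle and $\pi:A\to\cs[T]$ a linear map. Assume that for each $\tau\in T$, the form $a\mapsto\pi(a)(\tau)$ is a non-zero multiple of $\pi_{I_\tau}$, for some smoothable ideal $I_\tau$ of codimension $n$ and cycle $\xi$. Let $\Pi=\pi(A)$. Then for all $m\ge1$ and $\la\vdash n$,
$$
\mu_\la(m)\ge f^\la\,\dim\Pi^{m-1}.
$$
\end{Proposition}

\begin{proof}
Let $z$ be a variable on which $\Sn_n$ acts by $\eps$, and consider the subrings
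$$
S=\Lambda[Az]\ \subset\ \cR=R[Az]=\bigoplus_{k\ge0}\cA^kz^k
$$
of $R[z]$, graded by the degree in $z$. We have $\cR=RS$, so $\cR$ is a finite $S$-module, and averaging shows that $S=\cR^{\Sn_n}$. Moreover $\cR_{m-1}/\fm\cR_{m-1}=\DR^m_{d,n}$.

Suppose that $\sum_\nu g_\nu\,a_{\nu,1}\cdots a_{\nu,k}=0$ in $R$, with $g_\nu\in\Lambda$ and $a_{\nu,i}\in A$. We claim that
$$
\sum_\nu g_\nu(\eta)\,\pi_I(a_{\nu,1})\cdots\pi_I(a_{\nu,k})=0
$$
for every smoothable ideal $I$, where $\eta$ is the cycle of $I$. If $I$ is the ideal of $n$ distinct points, this is clear, because $\pi_I$ is proportional to the evaluation at these points. The Pl\"ucker map and the cycle map are morphisms on the Hilbert scheme, so the condition is closed, and the claim follows.

Hence there is a graded ring homomorphism $S\to\cs[T][z]$ that sends $g\in\Lambda$ to $g(\xi)$ and $az$ to $\pi(a)z$. Its kernel $\fp$ is a homogeneous prime ideal containing $\fm_\xi$, and $(S/\fp)_k\cong\Pi^k$.

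Let $\cM=\Hom_{\Sn_n}(V_\la,\cR)$. This is a finite $S$-module, generated in degree $0$ since $\cR=RS$. The group $\Sn_n$ acts faithfully on the domain $\cR$, so $\cM$ has rank $f^\la$ by the normal basis theorem. Its fibre at $\fp$ therefore has dimension at least $f^\la$. Choose $f^\la$ elements of $\cM_0$ that are independent in this fibre. They generate a free $S/\fp$-submodule of $\cM/\fp\cM$. By~\eqref{nakayama}, with $k=m-1$,
$$
\mu_\la(m)=\dim\cM_k/\fm\cM_k\ge\dim\cM_k/\fm_\xi\cM_k\ge\dim(\cM/\fp\cM)_k\ge f^\la\dim\Pi^k. \qedhere
$$
\end{proof}

\subsection{The family}
Let $t,\ell,n$ be as in Theorem~\ref{thm:lower}, and let $r=2t+1$. Write $P_0=\cs[x_1,x_2,x_3]$ and $\fn=(x_1,x_2,x_3)\subset P_0$. For a linear form $\varphi$ on $P_0$ that vanishes on $\fn^{r+1}$, set
$$
\Ann\varphi=\{f\in P_0:\varphi(fg)=0\text{ for all }g\in P_0\}.
$$
The codimension of this ideal is the rank of the bilinear form $\varphi(fg)$. It is at most $\ell$, because $\fn^{t+1}$ is an isotropic subspace of codimension $\ell/2$.

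The value $\ell$ is attained. Indeed, let $\varphi_0$ vanish on homogeneous polynomials of degree other than $r$, and in degree $r$ let
$$
\varphi_0(f)=\int_0^1\!\!\int_0^1f(1,u,v)\,du\,dv .
$$
If $f\neq0$ is homogeneous of degree $i\le t$, and $\bar f$ is obtained by conjugating its coefficients, then $\varphi_0(f\bar f\,x_1^{r-2i})>0$. So the pairing between degrees $i$ and $r-i$ has rank $\binom{i+2}2$, and the total rank is $\ell$.

For $\varphi\neq0$, the algebra $P_0/\Ann\varphi$ is local and Gorenstein. We use the following known theorem (see~\cite{Kleppe} and~\cite[Sec.~2]{CN}):
\begin{quote}
\emph{every finite Gorenstein subscheme of $\cs^3$ is smoothable.}
\end{quote}

Fix a set $\Sigma$ of $n-\ell$ distinct non-zero points of $\cs^d$, with ideal $I(\Sigma)$. Consider the vector space of tuples $\tau=(\varphi,g_4,\ldots,g_d)$, where $\varphi$ is as above and each $g_\alpha\in\fn$ has degree at most $r$. For $f\in P$, set
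$$
\Phi_\tau(f)=\varphi\bigl(f(x_1,x_2,x_3,g_4,\ldots,g_d)\bigr)+\sum_{y\in\Sigma}f(y).
$$
This is a polynomial function of $\tau$. The form $\Phi_\tau$ vanishes on the ideal
$$
I_\tau=(\Ann\varphi,\ x_4-g_4,\ldots,x_d-g_d)\cap I(\Sigma),
$$
whose codimension is at most $n$. Let $\tau_0=(\varphi_0,0,\ldots,0)$ and $I_0=I_{\tau_0}$. Then $I_0$ has codimension $n$, and the form $\Phi_{\tau_0}(fg)$ is non-degenerate on $P/I_0$.

Choose $b_1,\ldots,b_n\in P$ that give a basis of $P/I_0$. Let $T$ be the affine open neighbourhood of $\tau_0$ on which $\det(\Phi_\tau(b_ib_j))\ne0$, and define
\begin{equation}\label{pluecker}
\pi(f_1\wedge\cdots\wedge f_n)(\tau)=\det\bigl(\Phi_\tau(b_if_j)\bigr)_{1\le i,j\le n}.
\end{equation}
For $\tau\in T$, the ideal $I_\tau$ has codimension exactly $n$, and~\eqref{pluecker} is a non-zero multiple of $\pi_{I_\tau}$. The cycle of $I_\tau$ consists of $\Sigma$ and of $\ell$ copies of the origin. Its component at the origin is the image of a Gorenstein subscheme of $\cs^3$ under an automorphism of $\cs^d$, so $I_\tau$ is smoothable. Thus Proposition~\ref{prop:family} applies.

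\subsection{Lowest-order terms}
Let $Q$ be a finite-dimensional space of polynomial functions of $\tau$. We denote by $\gr Q$ the span of the lowest-order Taylor terms, at $\tau_0$, of the non-zero elements of $Q$. Then
$$
\dim\gr Q=\dim Q,\qquad \gr(Q^k)\supset(\gr Q)^k .
$$
This applies to $\Pi=\pi(A)$, which is finite-dimensional because the $I_\tau$ contain a common ideal of finite codimension. Note that $1\in\gr\Pi$.

For $u\in P$, let $\langle u\rangle$ be the differential at $\tau_0$ of the function $\tau\mapsto\Phi_\tau(u)$.

\begin{Lemma}\label{lem:leading}
If $a_1,\ldots,a_p\in P$ and $u_1,\ldots,u_p\in I_0$, then $\det\bigl(\langle a_iu_j\rangle\bigr)_{1\le i,j\le p}$ belongs to $\gr\Pi$.
\end{Lemma}

\begin{proof}
First let $a,u\in I_0$. The form $\Phi_\tau(fg)$ has rank at most $n$, so its matrix with rows $a,b_1,\ldots,b_n$ and columns $u,b_1,\ldots,b_n$ is singular. The first row and the first column vanish at $\tau_0$. Expanding the determinant shows that $\Phi_\tau(au)\det(\Phi_\tau(b_ib_j))$ vanishes to order at least $2$ at $\tau_0$. Hence $\langle au\rangle=0$.

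We may therefore assume that the $a_i$ lie in the span of $b_1,\ldots,b_n$. If they are linearly dependent, the minor is zero. Otherwise we may assume that $a_i=b_i$ for $i\le p$, since a change of basis in this span multiplies $\pi$ by a non-zero constant.

For $j>p$, choose $f_j\in P$ such that $\Phi_{\tau_0}(b_if_j)=\delta_{ij}$ for all $i$. Consider the determinant~\eqref{pluecker} associated with $u_1\wedge\cdots\wedge u_p\wedge f_{p+1}\wedge\cdots\wedge f_n$. Its first $p$ columns vanish at $\tau_0$. So it vanishes to order at least $p$, and its term of degree $p$ is the required minor.
\end{proof}

Let $K'\subset K$ be ideals of $P_0$. We define $H(K,K')$ to be the subspace of the symmetric algebra of the vector space $K/K'$ spanned by the \emph{Hankel minors}
$$
\det\bigl([a_ic_j]\bigr)_{1\le i,j\le p},\qquad p\ge0,\quad a_i\in P_0,\quad c_j\in K .
$$
Here $[c]$ is the class of $c$ in $K/K'$, and the minor of size $0$ is $1$. We need the following $d-2$ pairs of ideals:
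$$
(K_3,K'_3)=(\Ann\varphi_0,\ \fn^{r+1}),\qquad
(K_\alpha,K'_\alpha)=(P_0,\ \Ann\varphi_0:\fn)\quad\text{for }4\le\alpha\le d .
$$
The socle of $P_0/\Ann\varphi_0$ has dimension $1$, and $\binom{r+3}3=4\ell-2(t+1)(t+2)$. Hence
\begin{equation}\label{D}
\sum_{\alpha=3}^d\dim K_\alpha/K'_\alpha=\binom{r+3}3-\ell+(d-3)(\ell-1)=D .
\end{equation}

\begin{Lemma}\label{lem:product}
If $k\ge0$ and $(d-2)k\le m-1$, then
$$
\dim\Pi^{m-1}\ge\prod_{\alpha=3}^d\dim H(K_\alpha,K'_\alpha)^k .
$$
\end{Lemma}

\begin{proof}
Set $w_3=1$, and $w_\alpha=x_\alpha$ for $\alpha\ge4$. Denote a tangent vector at $\tau_0$ by $(\dot\varphi,\dot g_4,\ldots,\dot g_d)$. For $c\in P_0$,
$$
\langle w_3c\rangle=\dot\varphi(c),\qquad\langle w_\alpha c\rangle=\varphi_0(\dot g_\alpha c)\quad(\alpha\ge4).
$$
Thus $\langle w_\alpha c\rangle=0$ if and only if $c\in K'_\alpha$. Different values of $\alpha$ involve different coordinates. So the maps $[c]\mapsto\langle w_\alpha c\rangle$ embed $\bigoplus_\alpha K_\alpha/K'_\alpha$ in the cotangent space at $\tau_0$.

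Choose $e\in I(\Sigma)$ congruent to $1$ modulo $(x_1,\ldots,x_d)^{r+1}$. For $c\in K_\alpha$, the polynomial $u=ew_\alpha c$ lies in $I_0$, and $\langle au\rangle=\langle w_\alpha ac\rangle$ for all $a\in P_0$. By Lemma~\ref{lem:leading}, each $H(K_\alpha,K'_\alpha)$ is contained in $\gr\Pi$.

These $d-2$ spaces consist of polynomials in disjoint sets of variables, and the product of their $k$th powers lies in $\gr(\Pi^{m-1})$. The inequality follows.
\end{proof}

\subsection{Products of Hankel minors}
The next estimate holds for all pairs of ideals, so we need no information on the initial ideal of $\Ann\varphi_0$.

\begin{Proposition}\label{prop:hankel}
Let $\fn^{r+1}\subset K'\subset K$ be ideals of $P_0$, and let $s=2^q>r$. Then for all $k\ge0$,
$$
\dim H(K,K')^k\ \ge\ \left(\frac{k+1}{16}\right)^{\dim K/K'}8^{-6s^3}.
$$
\end{Proposition}

Fix a monomial order on $P_0$, seen as an order on $\ns^3$. Let $\ini(K)\subset\ns^3$ be the set of leading exponents of $K$, which is stable under adding elements of $\ns^3$. Let
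$$
E=\ini(K)\setminus\ini(K')\subset\{0,\ldots,s-1\}^3 .
$$
For each $e\in\ini(K)$, choose a polynomial $c_e\in K$ with leading term $x^e$, taking it in $K'$ when $e\in\ini(K')$. The classes $v_e=[c_e]$, for $e\in E$, form a basis of $K/K'$. If $c\in K$ has leading term $x^e$, then $[c]$ only involves variables $v_{e'}$ with $e'\le e$. If moreover $e\in E$, then $v_e$ has coefficient $1$ in $[c]$.

We order the variables $v_e$ like their indices, and the monomials in these variables lexicographically. Write $H=H(K,K')$.

\begin{Lemma}\label{lem:orthant}
Let $g\in\ini(K)$ and $F\subset E\cap(g+\ns^3)$. Then $\prod_{e\in F}v_e$ is the leading monomial of an element of $H^8$.
\end{Lemma}

\begin{proof}
Split $F$ into eight parts according to the class of $e-g$ modulo $2$. It suffices to show that the monomial of each part is the leading monomial of a single minor.

Write the elements of one part as $e_i=g+\rho+2\nu_i$, with $\rho\in\{0,1\}^3$ and $\nu_1>\cdots>\nu_p$ in $\ns^3$. Consider the minor with entries
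$$
\bigl[x^{\rho+\nu_i}\cdot x^{\nu_j}c_g\bigr],\qquad 1\le i,j\le p .
$$
The polynomial in position $(i,j)$ has leading exponent $g+\rho+\nu_i+\nu_j$. So no variable larger than $v_{e_1}$ occurs in the matrix, and $v_{e_1}$ occurs only in position $(1,1)$, with coefficient $1$. By induction on $p$, the leading monomial of the minor is $v_{e_1}\cdots v_{e_p}$.
\end{proof}

The set $E$ may require many orthants to be covered. However, a few orthants cover most of it, and we share the $k$ factors between orthants accordingly.

\begin{proof}[Proof of Proposition~\ref{prop:hankel}]
For $0\le j\le q$, cut $\{0,\ldots,s-1\}^3$ into $8^j$ cubes of side $s/2^j$. Call a cube \emph{full} if its lowest corner is in $\ini(K)$. Call it \emph{mixed} if it meets $\ini(K)$ without being full. Let $E_j$ be the set of points of $E$ that lie in full cubes. Note that $E_q=E$.

Among the lowest corners of full cubes, let $G_j$ be the set of those that are minimal for the componentwise order. Each line parallel to the first axis contains at most one of them. Hence
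$$
|G_j|\le4^j,\qquad E_j\subset\bigcup_{g\in G_j}(g+\ns^3).
$$
Now arrange the cubes in chains following the direction $(1,1,1)$. There are at most $3\cdot4^j$ chains. If a cube meets $\ini(K)$, then all later cubes of its chain are full. So each chain contains at most one mixed cube, and
$$
|E\setminus E_j|\le3\cdot4^j\,(s/2^j)^3=3s^3/2^j .
$$
For $e\in E$, let $j(e)$ be the least $j$ such that $e\in E_j$. Then
\begin{equation}\label{depth}
\sum_{e\in E}j(e)\le\sum_{j=0}^q|E\setminus E_j|\le6s^3 .
\end{equation}

Set $k_j=\lfloor k/(16\cdot8^j)\rfloor$. We claim that every monomial
\begin{equation}\label{box}
\prod_{e\in E}v_e^{\,i_e},\qquad0\le i_e\le k_{j(e)},
\end{equation}
is the leading monomial of an element of $H^k$. To see this, assign each $e$ to a pair $(j,g)$ with $j=j(e)$, $g\in G_j$ and $e\in g+\ns^3$. The part of~\eqref{box} assigned to $(j,g)$ is a product of $k_j$ squarefree monomials, each covered by Lemma~\ref{lem:orthant}. The total number of factors from $H$ that we use is at most
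$$
\sum_{j}8\,|G_j|\,k_j\le\frac k2\sum_{j\ge0}2^{-j}=k .
$$
Since $1\in H$, this proves the claim.

Polynomials with distinct leading monomials are linearly independent. Therefore
$$
\dim H^k\ge\prod_{e\in E}(k_{j(e)}+1)\ge\prod_{e\in E}\frac{k+1}{16\cdot8^{j(e)}},
$$
and we conclude by~\eqref{depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $k=\lfloor(m-1)/(d-2)\rfloor$, so that $k+1\ge m/(d-2)$. Let $s$ be the power of $2$ such that $r<s\le2r$. Then $6s^3\le384(t+1)^3$. By Lemma~\ref{lem:product}, Proposition~\ref{prop:hankel} and~\eqref{D},
$$
\dim\Pi^{m-1}\ge\left(\frac m{16(d-2)}\right)^D8^{-384(d-2)(t+1)^3}.
$$
Proposition~\ref{prop:family} completes the proof.
\end{proof}

\noindent{\bf Remark.} The construction shows why the behaviour changes between two and three sets of variables. In $j$ variables, and for large $r$, the forms $\varphi$ have about $2^{j-1}\ell$ coefficients, where $\ell$ is the generic codimension of $\Ann\varphi$. The ideals $\Ann\varphi$ thus depend on about $(2^{j-1}-1)\ell$ parameters. This is one parameter per point for $j=2$, and three per point for $j=3$.

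\section{The growth constant}\label{sec:growth}

Fix $m$, and write $\delta_n=\dim\DR^m_{d,n}$.

\begin{Lemma}\label{lem:super}
For $a,b\ge1$, we have $\delta_{a+b}\ge\binom{a+b}a\delta_a\delta_b$.
\end{Lemma}

\begin{proof}
Let $n=a+b$, choose $y\ne0$ in $\cs^d$, and let $\bx^\circ=(0,\ldots,0,y,\ldots,y)$, with $a$ zeros. Let $\xi$ be the corresponding cycle, and $Q=\cA^{m-1}/\fm_\xi\cA^{m-1}$. By~\eqref{nakayama}, $\dim Q\le\delta_n$. The $R$-module $Q$ is the direct sum of its localizations at the $\binom na$ points of the orbit of $\bx^\circ$, and these all have the same dimension.

Let $\cA'$ and $\cA''$ be the ideals generated by the alternants in the first $a$ points and in the last $b$ points. The Laplace expansion gives $\cA\subset\cA'\cA''$. We claim that equality holds locally at $\bx^\circ$. Choose $w\in P$ with $w(0)=1$ and $w(y)=0$, and set
$$
\Omega=\prod_{i\le a}w(\bx_i)\prod_{i>a}\bigl(1-w(\bx_i)\bigr).
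$$
Then $\Omega(\bx^\circ)=1$, while $\sigma\Omega$ vanishes at $\bx^\circ$ for $\sigma\notin\Sn_a\times\Sn_b$. Let $u'$ and $u''$ be alternants in the two groups of points. Antisymmetrizing $\Omega^ju'u''$ shows that, in the local ring at $\bx^\circ$, the product $u'u''$ belongs to $\cA$ modulo the $j$th power of the maximal ideal. The claim follows from Krull's intersection theorem.

Every element of $\fm_\xi$ is invariant under $\Sn_a\times\Sn_b$ and vanishes at $\bx^\circ$. Moreover, $\cA''$ is invariant under translating the last $b$ points by $y$. Hence the localization of $Q$ at $\bx^\circ$ maps onto $\DR^m_{d,a}\otimes\DR^m_{d,b}$, as a vector space. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
By Lemma~\ref{lem:super}, the sequence $\delta_n/n!$ is supermultiplicative. The limit $\gamma_d(m)$ exists by Fekete's lemma, and its bounds come from Theorem~\ref{thm:main}.

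The number of $m$-ballot paths of size $n$ is at most $\binom{(m+1)n}n\le(2em)^n$. The number of labelled ones is $(mn+1)^{n-1}\le n!\,(2em)^n$. Thus $B_{d-1}(m,n)\le n!\,(2em)^{(d-1)n}$, and the last assertion holds with $c=C^{-1}(2e)^{1-d}$.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Small values of $n$ and $m$}
Take $d=3$ and $t=3$ in Theorem~\ref{thm:lower}. Then $\ell=40$ and $D=80$. So $\dim\DR^m_{3,40}$ grows at least like $m^{80}$, while~\eqref{tamari} has degree $78$ for $n=40$. This counterexample requires no computer calculation. For $m=1$, Theorem~\ref{thm:main} shows that Haiman's formula $2^n(n+1)^{n-2}$ is correct up to a factor $e^{O(n)}$, and says nothing more about it.

\subsection{Sharper estimates}
We have not tried to optimize the constants. Does $\gamma_d(m)/m^d$ converge as $m$ grows, and can its limit be computed for $d=3$? We also do not know whether the loss $Cn^{2/3}$ in the exponent of~\eqref{main} can be replaced by a constant. This only matters when $\log m$ is much larger than $n^{1/3}$.

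\subsection{A model with $d$ paths?}
By Corollary~\ref{cor:growth}, a basis of $\DR^m_{d,n}$ indexed by tuples of $m$-ballot paths, one of them labelled, needs at least $d$ paths if it is to exist for all $m$ and $n$. The set of all such $d$-tuples has a growth constant of the right order $m^d$. It would be interesting to find a natural set of triples of paths that indexes a linearly independent family in $\DR^m_{3,n}$ and achieves the order $m^3$.

\end{document}
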